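\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sier}{Sierpi\'nski}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the survival of infections on fractal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an infection with recovery carried by a Poisson system of independent
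random walks on a \Sier{} gasket or carpet graph. Drewitz, Gallo and Gracar
proved that it survives with positive probability if the recovery rate is small.
We give a short proof whose only external input is the standard volume and heat
kernel bounds. Its main step is a decoupling inequality for any number of
sparsely placed space-time cells, obtained by allotting each particle to the
first cell it visits. The proof also shows that the infection travels at
positive speed, as those authors conjectured, and the same tools recover their
theorems on Lipschitz cutsets.
\end{abstract}

\tableofcontents

\section{Introduction}

Let particles perform independent continuous time random walks on an infinite
graph $G$, starting from a Poissonian equilibrium with density parameter
$\mu_0$. At time $0$ one further particle is added at the origin, and it carries
an infection. The infection passes between particles which are in contact, and
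infected particles become healthy again at rate $\gamma$. Two notions of contact
are in use. In the first, two particles are in contact whenever they share a
site. In the second, they are in contact only at the moment when one of them
jumps onto the site of the other. The infection \emph{survives} if at all times
some particle is infected.

On $\Z^d$, survival for small $\gamma$ is due to Kesten and Sidoravicius
\cite{KS06}, who had earlier proved linear spread in the absence of recovery
\cite{KS05}. The difficulty is that particles are conserved, so that a shortage
of particles in some region is felt there for a long time. Gracar and Stauffer
\cite{GS19a,GS19b} dealt with these correlations by constructing a Lipschitz
surface of good space-time cells, which Baldasso and Stauffer \cite{BS23} then
used to prove local survival. Drewitz, Gallo and Gracar \cite{DGG26} carried the
framework over to \Sier{} gaskets and carpets, where the surface becomes a
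\emph{Lipschitz cutset}, and deduced survival on these graphs. Their proof
derives a mixing theorem for confined walks from the parabolic Harnack
inequality and soft local times, applies it at every scale of a space-time
tessellation, and counts paths made of cells of different scales. On $\Z^d$,
Gracar \cite{Gra26} has recently replaced this count by one that treats a single
scale at a time, while keeping the tessellation and particle events at all
scales.

We give a direct proof of the following statement. Let $r_t$ be the largest
distance from the origin at which an infected particle has been located up to
time $t$.

\begin{thm}\label{thm-survival}
Let $G$ be the \Sier{} gasket graph or a generalised \Sier{} carpet graph in
dimension $d\ge2$, with uniformly elliptic conductances and with either notion
of contact. For all $\mu_0>0$ and $\chi\in(0,1)$ there exist $\gamma_0,c_0>0$
such that for every $\gamma\in(0,\gamma_0)$,
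\[
\PP\Big(\text{the infection survives and }\liminf_{t\to\infty}r_t/t\ge c_0\Big)
\ge1-\chi .
\]
\end{thm}

This contains the main result of \cite{DGG26}, stated there as Theorem~1.1 and
Proposition~9.1. Positive speed is conjectured in \cite[Section~10]{DGG26}.

In our proof the particles are examined at one scale only, and they are never
resampled or conditioned to stay confined. The larger scales enter through a
count of finite sets and a deterministic induction. The closest model for this
is R\'ath's short proof of the phase transition for random interlacements
\cite{Rat15}. Building on the tree embeddings of Sznitman \cite{Szn12}, it
estimates the events at all leaves of a tree in a single step.

Several other ingredients are borrowed. Splitting a Poisson cloud of
trajectories according to the sets they visit is standard for interlacements,
and Dauvergne and Sly \cite{DS23} obtain independence in an infection model by
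assigning particles to blocks. Our hierarchy of bad cells is of the kind used
for sparse errors by G\'acs and in \cite{DRS12}. Slopes which deteriorate
summably from scale to scale appear, for instance, in \cite{HHSST15}, and
cutting out a path between its first and last visit to a bad region is also used
in \cite{Gra26}. The construction of a Lipschitz function from a reachable set
is that of \cite{DDGHS10}, and the local transmission step follows the idea of
\cite{GS19b}.

Section~\ref{sec-setting} introduces the model and states two technical
theorems, which are proved in Sections~\ref{sec-decoupling}
and~\ref{sec-multiscale}. The proof of Theorem~\ref{thm-survival} is completed
in Section~\ref{sec-survival}. It needs no cutset, but in
Section~\ref{sec-cutset} we show that the cutset theorems of \cite{DGG26} follow
from the same tools. Section~\ref{sec-further} lists some remaining questions.

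The letters $c$ and $C$ stand for positive finite constants which may change
from line to line. Unless we say otherwise, they depend only on the weighted
graph.

\section{Settings and definitions}\label{sec-setting}

\subsection{The graphs}

Let $e_0=0,e_1,\dots,e_d$ be the corners of a regular unit simplex in $\R^d$ and
let $\triangle_0$ be the complete graph on them. The \emph{\Sier{} gasket graph}
is the union of the stages $\triangle_n$, where
$\triangle_{n+1}:=\bigcup_{a=0}^d(2^ne_a+\triangle_n)$. A \emph{generalised
\Sier{} carpet graph} is a subgraph of $\N_0^d$ built outwards in the same way.
Stage $n+1$ consists of copies of stage $n$, placed in some of the $l_F^d$
subcubes of a cube of side $l_F^{n+1}$ according to a fixed pattern. The pattern
satisfies the symmetry, connectedness, non-diagonality and border conditions of
\cite{BB99}, which are reproduced in \cite[Section~8.1]{DGG26}.

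Throughout, $G$ is one of these graphs, $d(\cdot,\cdot)$ is its graph distance
and $B_r(x)$ is the closed ball of radius $r$ around $x$. The edges carry
symmetric conductances $\lambda_{x,y}\in[C_\lambda^{-1},C_\lambda]$, and
$\lambda_x:=\sum_{y\sim x}\lambda_{x,y}$. Since the degrees are bounded,
$\lambda_x$ is bounded above and below.

\subsection{Random walks}

Let $P^n(x,y)$ be the $n$-step transition probabilities of the chain with
$P(x,y)=\lambda_{x,y}/\lambda_x$. We use the same classical estimates as
\cite{DGG26}: there are exponents with $2\le d_w\le d_v+1$ such that for all
$x,y\in G$,
\begin{align}
cr^{d_v}\le|B_r(x)|&\le Cr^{d_v}, && r\ge1,\label{eq-vol}\\
P^n(x,y)&\le Cn^{-d_v/d_w}e^{-c(d(x,y)^{d_w}/n)^{1/(d_w-1)}},
 && n\ge1,\label{eq-upper}\\
P^n(x,y)+P^{n+1}(x,y)&\ge cn^{-d_v/d_w}e^{-C(d(x,y)^{d_w}/n)^{1/(d_w-1)}},
 && n\ge d(x,y)\vee1.\label{eq-lower}
\end{align}
See \cite{Jon96,HK04} for gaskets, \cite{BB99} for carpets, \cite{GT02,BB04} for
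the stability of the bounds under uniformly elliptic changes of the
conductances, and \cite{Bar04} for the inequalities between the exponents. These
inequalities give
\begin{equation}\label{eq-half}
d_v/d_w\ \ge\ 1-1/d_w\ \ge\ 1/2 .
\end{equation}
We write $P_x$ for the law of the walk $(X_t)_{t\ge0}$ which starts at $x$ and
performs the steps of this chain at rate $1$, and $E_x$ for the expectation.

\begin{lemma}\label{lem-walk}
For all $x,y\in G$ and $t>0$:
\begin{enumerate}[(a)]
\item $P_x(X_t=y)\le Ct^{-d_v/d_w}$;
\item $E_x[d(x,X_t)]\le Ct^{1/d_w}$;
\item for each $K\ge1$ there are $c_K,R_K>0$, independent of $x,y,t$, such that
$P_x(X_t=y)\ge c_KR^{-d_v}$ whenever $R\ge R_K$, $d(x,y)\le KR$ and
$R^{d_w}\le t\le2R^{d_w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $n_t$ of steps made by time $t$ is Poisson with mean $t$, and lies in
$[t/2,2t]$ with probability at least $1-Ce^{-ct}$. Hence \eqref{eq-upper} gives
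(a). Summing \eqref{eq-upper} over annuli of width $n^{1/d_w}$ and using
\eqref{eq-vol} bounds the mean displacement after $n$ steps by $Cn^{1/d_w}$, so
Jensen's inequality gives (b). Finally, $P_x(n_t=n+1)\ge P_x(n_t=n)/3$ if
$t\ge1$ and $n\le2t$. Therefore
\[
P_x(X_t=y)\ge\frac16\sum_{t/2\le n\le2t}P_x(n_t=n)\big(P^n(x,y)+P^{n+1}(x,y)\big),
\]
and \eqref{eq-lower} gives (c).
\end{proof}

\subsection{Poisson particle system}\label{subsec-particles}

Put $\mu(x):=\mu_0\lambda_x$. Under $\PP=\PP_\mu$ the particles form a Poisson
point process of trajectories $w\colon\R\to G$, whose intensity is the law of
the stationary walk with the reversible measure $\mu$ as its marginal. Thus, for
every $t$, the intensity gives mass $\mu(z)$ to $\{w(t)=z\}$, and given $w(t)=z$
the future of $w$ and its time-reversed past are independent walks started at
$z$.

To define the infection, add an independent walk $w_0$ started at the origin at
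time $0$, and give every particle an independent Poisson process of
\emph{recovery marks} of rate $\gamma$. A particle $w$ is \emph{infected} at
time $t$ if there is a chain of particles $w_0,w_1,\dots,w_k=w$ and times
$0=t_0\le t_1\le\dots\le t_{k+1}=t$ such that $w_{j-1}$ and $w_j$ are in contact
at time $t_j$ for $1\le j\le k$, and $w_j$ has no mark in $(t_j,t_{j+1}]$ for
$0\le j\le k$.

If some particle is infected at time $t$, then some particle is infected at each
time in $[0,t]$. Adding particles only creates more chains. In particular,
Theorem~\ref{thm-survival} also covers a constant initial intensity, because
such an intensity dominates a multiple of $\lambda_x$.

\subsection{Main technical results}

\begin{deff}\label{def-sparse}
A finite subset $W$ of a metric space $(V,\rho)$ is \emph{$\delta$-sparse} if
\[
\sum_{u\in W\setminus\{v\}}\rho(u,v)^{-1/2}\le\delta\qquad\text{for every }v\in W.
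\]
A random set $\cB\subseteq V$ is \emph{$(\delta,p)$-rare} if
$\PP(W\subseteq\cB)\le p^{|W|}$ for every $\delta$-sparse $W$.
\end{deff}

Given $R\ge1$, we equip $G\times\R$ with the metric
\[
\rho_R\big((x,t),(y,s)\big):=\max\big\{d(x,y)/R,\ |t-s|/R^{d_w}\big\}.
\]
A particle $w$ \emph{visits} $v=(x,t)$ if $w(t)\in B_R(x)$. Let $\Pi_v$ be the
point process of the future trajectories $(w(t+s))_{s\ge0}$ of the particles of
the Poisson system which visit $v$. An \emph{increasing event of $\Pi_v$} is an
event which is determined by $\Pi_v$ and preserved when trajectories are added
to it.

\begin{thm}\label{thm-decoupling}
There is $c_1>0$ such that the following holds for all $\mu_0>0$, $R\ge1$ and
$\varepsilon\in(0,1)$. If $W\subseteq G\times\R$ is $c_1\varepsilon$-sparse for
$\rho_R$, and $E_v$ is an increasing event of $\Pi_v$ for each $v\in W$, then
\[
\PP_\mu\Big(\bigcap_{v\in W}E_v^{\mathsf c}\Big)
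\le\prod_{v\in W}\PP_{(1-\varepsilon)\mu}(E_v^{\mathsf c}).
\]
\end{thm}

\begin{thm}\label{thm-path}
For all $\delta,\chi>0$ there is $p\in(0,1)$ with the following property. If
$\cB\subseteq\Z^2$ is $(\delta,p)$-rare for the $\ell^\infty$ distance, then
with probability at least $1-\chi$ there is $f\colon\N_0\to\N_0$ such that
$f(0)=0$ and, for all $n$,
\[
|f(n+1)-f(n)|\le1\quad\text{and}\quad(f(n),n)\notin\cB .
\]
\end{thm}

\paragraph{Strategy of the proofs.}
We pass the infection along a row of balls of a fixed large radius $R$. A step
can go wrong because a ball holds too few particles, or because the particles it
holds do not transmit the infection. Theorem~\ref{thm-decoupling} controls the
first possibility and the Markov property controls the second. The steps which
go wrong therefore form a rare set, and the infection follows the path provided
by Theorem~\ref{thm-path}. Bounds on sparse sets suffice for that theorem
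because an obstacle of scale $k$ contains a sparse set of $2^k$ bad cells, for
which the number of possibilities is only exponential in $2^k$.

\section{Decoupling theorem}\label{sec-decoupling}

\begin{proof}[Proof of Theorem~\ref{thm-decoupling}]
We take $c_1\le1/2$, so that distinct points $u=(y,s)$ and $v=(x,t)$ of $W$ are
at distance $\rho:=\rho_R(u,v)\ge4$. If $s\le t$ and $z\in B_R(x)$, then
\begin{equation}\label{eq-two}
P_z\big(X_{t-s}\in B_R(y)\big)\le C\rho^{-1/2}.
\end{equation}
Indeed, if $t-s=\rho R^{d_w}$, then Lemma~\ref{lem-walk}(a) and \eqref{eq-vol}
bound the probability by $C\rho^{-d_v/d_w}$. Otherwise $d(x,y)=\rho R$, and the
walk has to cover distance $\rho R/2$ in time at most $\rho R^{d_w}$. By
Lemma~\ref{lem-walk}(b) and Markov's inequality, this has probability at most
$C\rho^{1/d_w-1}$. In both cases \eqref{eq-half} gives \eqref{eq-two}. We fix
$c_1:=\min\{1/2,1/C\}$ with $C$ from \eqref{eq-two}.

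Allot a particle to $v=(x,t)\in W$ if it visits $v$ and visits no other point
$(y,s)\in W$ with $s\le t$. Let $\Pi_v'\subseteq\Pi_v$ consist of the future
trajectories of the particles allotted to $v$. No trajectory can be allotted to
two points, so the $\Pi_v'$, $v\in W$, are independent Poisson processes.

Given $w(t)=z\in B_R(x)$, whether $w$ is allotted to $v$ depends only on its
past. The reversed past is a walk started at $z$ and is independent of the
future. By \eqref{eq-two}, a union bound and sparseness, $w$ is allotted to $v$
with some probability $a_{v,z}\ge1-\varepsilon$. Hence $\Pi_v'$ has intensity
\[
\sum_{z\in B_R(x)}a_{v,z}\,\mu(z)P_z\ \ge\ \sum_{z\in B_R(x)}(1-\varepsilon)\mu(z)P_z ,
\]
and the right-hand side is the intensity of $\Pi_v$ under
$\PP_{(1-\varepsilon)\mu}$. Using twice that the events are increasing, we obtain
\[
\PP_\mu(\Pi_v\notin E_v\text{ for all }v\in W)
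\le\prod_{v\in W}\PP_\mu(\Pi_v'\notin E_v)
\le\prod_{v\in W}\PP_{(1-\varepsilon)\mu}(\Pi_v\notin E_v).\qedhere
\]
\end{proof}

\section{Multi-scale analysis}\label{sec-multiscale}

No particles appear in this section.

\subsection{Bad cells of higher scales}\label{subsec-scales}

Let $(V,\rho)$ be a metric space whose closed balls satisfy $|D(v,r)|\le g(r)$
for $r\ge1$, where $g$ is a polynomial with nonnegative coefficients. We call
the points of $V$ \emph{cells}. Let $\cB\subseteq V$ be $(\delta,p)$-rare, and
call its cells \emph{bad}. Fix an integer $b\ge2$ and positive integers
$L_0,L_1,\dots$ such that
\begin{equation}\label{eq-scales}
L_{k+1}\ge2L_k,\qquad\sum_{k\ge0}b^{k+1}L_k^{-1/2}\le\delta,\qquad
\sum_{k\ge0}b^{-k}\log L_k<\infty .
\end{equation}
For Theorem~\ref{thm-survival} only $V=\Z^2$ and $b=2$ are needed.

\begin{deff}
A cell $v$ is \emph{$0$-bad} if $D(v,L_0)$ contains a bad cell. It is
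\emph{$(k+1)$-bad} if $D(v,L_{k+1})$ contains $b$ cells which are $k$-bad and at
mutual distances greater than $5L_k$.
\end{deff}

\begin{lemma}\label{lem-count}
There is $A\in[1,\infty)$, depending only on $g$, $b$ and $(L_k)$, such that for
all $v$ and $k\ge0$,
\[
\PP\big(D(v,2L_{k+1})\text{ contains a $k$-bad cell}\big)\le(Ap)^{b^k}.
\]
\end{lemma}

\begin{proof}
Let $\cW_0(v)$ be the family of singletons in $D(v,L_0)$. Let $\cW_{k+1}(v)$ be
the family of unions $W_1\cup\dots\cup W_b$ with $W_j\in\cW_k(v_j)$, where
$v_1,\dots,v_b\in D(v,L_{k+1})$ are at mutual distances greater than $5L_k$.
These families are deterministic, and if $v$ is $k$-bad then some member of
$\cW_k(v)$ is contained in $\cB$.

By induction, the members of $\cW_k(v)$ lie in $D(v,2L_k)$. So the sets
$W_1,\dots,W_b$ above are more than $L_k$ apart. It follows that each
$W\in\cW_k(v)$ has $b^k$ elements, and that the sums in
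Definition~\ref{def-sparse} are at most $\sum_{j<k}(b-1)b^jL_j^{-1/2}\le\delta$.
Hence $\PP(W\subseteq\cB)\le p^{b^k}$.

The numbers $a_k:=\sup_v|\cW_k(v)|$ satisfy $a_0\le g(L_0)$ and
$a_{k+1}\le(g(L_{k+1})a_k)^b$. Therefore
\[
g(2L_{k+1})\,a_k\le A^{b^k},\qquad\text{where}\quad
A:=g(L_0)\prod_{j\ge0}g(2L_{j+1})^{b^{-j}}.
\]
The product converges by \eqref{eq-scales}, and a union bound proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-path}}

Let $V=\Z^2$ with the $\ell^\infty$ distance, $b=2$ and $L_{k+1}=2^{k+6}L_k$,
where $L_0$ is so large that \eqref{eq-scales} holds. A \emph{d-path} is a
finite sequence of cells in which each move is of one of two kinds:
\begin{itemize}
\item from any cell $(i,n)$ to $(i+1,n+1)$ or $(i+1,n-1)$;
\item from a bad cell $(i,n)$ to $(i-1,n)$.
\end{itemize}
Its \emph{gain} is the total change of the first coordinate, and its
\emph{displacement} is the distance between its ends. The gain is at least minus
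the displacement. A \emph{$k$-piece} is a d-path which ends when it first
reaches distance $L_k$ from its starting cell. Every d-path splits into
consecutive $k$-pieces followed by a remainder, which stays at distance less
than $L_k$ from its own starting cell.

\begin{lemma}\label{lem-gain}
A $k$-piece whose starting cell is not $k$-bad has gain at least $L_k/2$.
\end{lemma}

\begin{proof}
Let $\theta_0:=1$ and $\theta_{k+1}:=\theta_k-14L_k/L_{k+1}$, so that
$1\ge\theta_k\ge1-14/32>1/2$. We show by induction that the gain is at least
$\theta_kL_k$. For $k=0$ the piece meets no bad cell, so it makes at least $L_0$
moves and all of them are of the first kind.

Consider a $(k+1)$-piece from a cell $v$ which is not $(k+1)$-bad. It lies in
$D(v,L_{k+1})$, where any two $k$-bad cells are at distance at most $5L_k$.
Split it into $k$-pieces and a remainder. If some of the $k$-pieces start at
$k$-bad cells, discard the stretch from the beginning of the first of these to
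the end of the last. This stretch has displacement at most $6L_k$. Discard also
the remainder, which has displacement at most $L_k$. By the triangle inequality,
at least $L_{k+1}/L_k-7$ of the $k$-pieces are left, and none of them starts at
a $k$-bad cell. The gain of the $(k+1)$-piece is therefore at least
\[
\theta_k(L_{k+1}-7L_k)-7L_k\ \ge\ \theta_{k+1}L_{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-path}]
Choose $p\in(0,1)$ with $\sum_{k\ge0}(Ap)^{2^k}\le\chi$. By
Lemma~\ref{lem-count}, with probability at least $1-\chi$ there is no $k$ for
which $D(0,2L_{k+1})$ contains a $k$-bad cell. We work on this event.

Every d-path from the origin then has nonnegative gain. To see this, let $r$ be
its largest distance from the origin. If $r<2L_0$, it meets no bad cell and the
claim is clear. Otherwise $2L_k\le r<2L_{k+1}$ for some $k$. The path then meets
no $k$-bad cell, and it splits into at least two $k$-pieces and a remainder. By
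Lemma~\ref{lem-gain} its gain is at least $2\cdot L_k/2-L_k=0$.

For $n\ge0$, let $f(n)$ be the least $i$ such that some d-path leads from the
origin to $(i,n)$. We have $0\le f(n)\le n$. Moves of the first kind show that
$|f(n+1)-f(n)|\le1$. Finally, $(f(n),n)$ is not bad, since otherwise a move of
the second kind would lead to $(f(n)-1,n)$.
\end{proof}

\section{Survival of the infection}\label{sec-survival}

Fix $\mu_0>0$. As $G$ is infinite, connected and locally finite, there is a ray
$y_0,y_1,\dots$ from the origin with $d(y_i,y_j)=|i-j|$. For a large integer $R$
put
\[
T:=R^{d_w},\qquad Q_m:=B_R(y_{3Rm})\quad(m\in\N_0),\qquad
N:=\Big\lfloor\tfrac14\inf_{x\in G}\mu(B_R(x))\Big\rfloor .
\]
The balls $Q_m$ are disjoint, and $N\ge c\mu_0R^{d_v}$ for large $R$ by
\eqref{eq-vol}.

\begin{lemma}\label{lem-transmit}
Let $X,Y^1,\dots,Y^N$ be independent walks started at arbitrary sites of $Q_m$.
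The probability of the following event tends to $1$ as $R\to\infty$, uniformly
in $m$ and in the starting sites: for each $m'\in\{m,m+1,m+2\}$, some $Y^j$ is
in contact with $X$ at a time in $(0,2T]$ and lies in $Q_{m'}$ at time $3T$.
\end{lemma}

\begin{proof}
Fix $K\ge1$ and let $J:=\{t\in[T,2T]:d(X_0,X_t)\le KR\}$. By
Lemma~\ref{lem-walk}(b) and Markov's inequality, the expected length of
$[T,2T]\setminus J$ is at most $CT/K$. So, outside an event of probability at
most $C/K+e^{-T}$, the set $J$ has length at least $T/2$ and $X$ jumps before
time $T$. We condition on such a trajectory $X$. For the rest of the proof $c$
may depend on $K$ and $\mu_0$, and $R$ is large.

Let $Y$ be one of the $Y^j$. Let $\sigma$ be the first time in $J$ at which
$Y=X$, with $\sigma=\infty$ if there is none. For $t\in J$ we have
$d(Y_0,X_t)\le(K+2)R$, and hence
\[
cTR^{-d_v}\le\int_J\PP(Y_t=X_t)\,dt
\le\PP(\sigma<\infty)\int_0^T\sup_{x,y}P_x(X_s=y)\,ds
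\le C\sqrt T\,\PP(\sigma<\infty).
\]
The first inequality is Lemma~\ref{lem-walk}(c), the second is the strong Markov
property of $Y$ at $\sigma$, and the third follows from
Lemma~\ref{lem-walk}(a) and \eqref{eq-half}.

On $\{\sigma<\infty\}$ we have $3T-\sigma\in[T,2T]$, and all sites of $Q_{m'}$
are within distance $(K+8)R$ of $Y_\sigma$. By the strong Markov property,
Lemma~\ref{lem-walk}(c) and \eqref{eq-vol},
\[
\PP(\sigma<\infty,\ Y_{3T}\in Q_{m'})\ge c\,\PP(\sigma<\infty)\ge c\sqrt T R^{-d_v}.
\]
Almost surely $X$ and $Y$ never jump simultaneously, so they are not together
throughout $[0,T]$. If $\sigma<\infty$, one of them therefore jumps onto the
other during $(0,\sigma]$, and this is a contact in both senses.

The $Y^j$ are independent given $X$. Thus the event of the lemma fails with
probability at most
\[
C/K+e^{-T}+3\exp\{-cN\sqrt TR^{-d_v}\}\le C/K+e^{-T}+3e^{-c\sqrt T}.
\]
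Let $R\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-survival}]
Let $\delta:=c_1/2$, take $p$ from Theorem~\ref{thm-path}, and put $q:=p^2/4$.
Fix $R$ so large that $2/N\le q$ and that the event of
Lemma~\ref{lem-transmit} has probability at least $1-q/2$. Let
\[
\gamma<\gamma_0:=\frac{q}{6T(N+1)} .
\]
Label the particles at time $0$, independently of their future motion. Let
$\cF_t$ be generated by the labelled trajectories and recovery marks during
$[0,t]$.

The cell $(i,n)\in\N_0^2$ stands for the ball $Q_{i+n}$ at time $3Tn$. We call
it \emph{infected} if it holds an infected particle, and \emph{thin} if it holds
at most $N$ particles of the Poisson system. If it is infected and not thin, its
\emph{team} consists of its infected particle $X$ of smallest label and the $N$
particles $Y^1,\dots,Y^N$ of smallest labels among its other particles. Such a
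cell \emph{fails} if, during $(3Tn,3T(n+1)]$, a member of the team has a
recovery mark or the team does not realise the time-shifted event of
Lemma~\ref{lem-transmit}. Cells without a team do not fail. Let $\cB$ be the set
of cells which are thin or fail. We claim that $\cB$ is $(\delta,p)$-rare.

\emph{Thin cells.} The map $(i,n)\mapsto(y_{3R(i+n)},3Tn)$ from
$(\N_0^2,\ell^\infty)$ to $(G\times\R,\rho_R)$ does not decrease distances, so
it preserves $\delta$-sparseness. Not being thin is an increasing event. Under
$\PP_{\mu/2}$ the number of particles in a cell is Poisson with mean at least
$2N$, so by Chebyshev's inequality the cell is thin with probability at most
$2/N\le q$. Theorem~\ref{thm-decoupling} with $\varepsilon=1/2$ gives
\begin{equation}\label{eq-thin}
\PP(\text{all cells of $W$ are thin})\le q^{|W|}
\qquad\text{for every $\delta$-sparse }W\subseteq\N_0^2 .
\end{equation}

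\emph{Failing cells.} For fixed $n$, the teams of the cells $(i,n)$ are
determined by $\cF_{3Tn}$, and they are disjoint because the balls are. Given
$\cF_{3Tn}$, these cells therefore fail independently, each with probability at
most $q/2+3T\gamma(N+1)\le q$. Whether they fail is determined by
$\cF_{3T(n+1)}$. Conditioning successively on these $\sigma$-algebras gives
\begin{equation}\label{eq-fail}
\PP(\text{all cells of $W$ fail})\le q^{|W|}
\qquad\text{for every finite }W\subseteq\N_0^2 .
\end{equation}

Let $W\subseteq\N_0^2$ be $\delta$-sparse, and note that its subsets are
$\delta$-sparse too. There are $2^{|W|}$ ways to divide $W$ into thin and
failing cells. Applying \eqref{eq-thin} or \eqref{eq-fail} to the larger part
shows that $\PP(W\subseteq\cB)\le2^{|W|}q^{|W|/2}=p^{|W|}$, as claimed.

With probability at least $1-\chi$ there is thus a function $f$ as in
Theorem~\ref{thm-path}. The cell $(f(0),0)=(0,0)$ is infected. Suppose that
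$(f(n),n)$ is infected, and put $m:=f(n)+n$. This cell is not thin and does not
fail, so each of $Q_m,Q_{m+1},Q_{m+2}$ holds an infected particle at time
$3T(n+1)$. As $f(n+1)+n+1\in\{m,m+1,m+2\}$, the cell $(f(n+1),n+1)$ is infected
as well. Hence for every $n$ there is, at time $3Tn$, an infected particle at
distance at least $3Rn-R$ from the origin. The theorem follows with $c_0:=R/T$.
\end{proof}

\section{Constructing the Lipschitz cutset}\label{sec-cutset}

\subsection{Setup and statement}

Put $l_F:=2$ in the case of the gasket. For $\ell\in\N$, the graph $G$ is a
union of translates of its $\ell$-th stage by vectors $l_F^\ell\iota$. These
translates are the \emph{tiles}, and we index them by $\iota$. Two tiles are
adjacent if they share a corner (gasket) or are joined by an edge (carpet).
Given $\beta>0$, the \emph{cell} $(\iota,\tau)$, $\tau\in\Z$, is the product of
the tile $\iota$ and the interval $[\tau\beta,(\tau+1)\beta)$. Two cells are
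adjacent if they agree in one coordinate and are adjacent in the other. We write
$\rho$ for the resulting graph distance. The graph of cells does not depend on
$\ell$ or $\beta$, and its balls grow polynomially.

The \emph{height} $h$ of $(\iota,\tau)$ is the last coordinate of $\iota$, taken
in the basis $e_1,\dots,e_d$ for the gasket. It is nonnegative and changes by at
most $1$ between adjacent cells. The \emph{base} is $\LL:=\{h=0\}$. An infinite
path of adjacent cells \emph{escapes} if the distance of its tiles from the face
$\{x_d=0\}$ of $G$ tends to infinity. Following \cite{DGG26}, a \emph{Lipschitz
cutset} is a set of cells which meets every escaping path started in $\LL$. It
is \emph{minimal} if no proper subset has this property.

\begin{thm}\label{thm-cutset}
Let $\eta\ge1$, $\kappa>0$, $\varepsilon\in(0,1)$ and $s\in(0,1/2)$. There are
$p,c,C>0$, depending only on these numbers and the weighted graph, such that the
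following holds. Let $\mu_0>0$, $\ell\in\N$, $\beta\ge\kappa l_F^{\ell d_w}$ and
$R=\eta l_F^\ell$. For each cell let $E(\iota,\tau)$ be an increasing event of
$\Pi_{(l_F^\ell\iota,\tau\beta)}$ with
\[
\PP_{(1-\varepsilon)\mu}\big(E(\iota,\tau)\big)\ge1-p .
\]
Then almost surely there is a Lipschitz cutset $F$, minimal if $G$ is a gasket,
such that $E(\iota,\tau)$ holds for all $(\iota,\tau)\in F$. Moreover, for all
$v\in\LL$ and $r\ge1$,
\begin{equation}\label{eq-tail}
\PP(\text{some path from $v$ reaches distance $r$ without meeting $F$})
\le Ce^{-cr^s}.
\end{equation}
\end{thm}

\begin{remark}
This contains Theorems~2.13, 2.15 and~8.2 of \cite{DGG26}. After enlarging
$\eta$, the events considered there are of the above form. They are assumed to
have probability at least $1-e^{-\alpha_0}$ when the particles have intensity
$(1-\varepsilon)\mu$ and are conditioned to be confined. The confinement radius
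$\zeta\ell$ in those statements is chosen so that a walk is confined with
probability at least $1-3\varepsilon/8$. Since
$(1-\varepsilon)/(1-3\varepsilon/8)\le1-\varepsilon/2$, the conditioned system
is dominated by an unconditioned one of intensity $(1-\varepsilon/2)\mu$.

So Theorem~\ref{thm-cutset} applies with $\varepsilon/2$ in place of
$\varepsilon$ and with $\alpha_0=\log(1/p)$. This threshold depends on $\ell$
and $\beta$ only through $\beta/l_F^{\ell d_w}$, the ratio held fixed in
\cite[Section~9]{DGG26}. The choice $s=\frac{d_v}{d_v+1}-\frac12$ gives all the
tail bounds in those theorems. Their lower bound on
$\varepsilon^2\mu_02^{d_v\ell}$ is not needed.
\end{remark}

\subsection{Proof of Theorem~\ref{thm-cutset}}

Constants may now depend on $\eta,\kappa,\varepsilon$ and $s$. Call a cell
\emph{good} if its event holds and \emph{bad} otherwise.

\emph{Step 1: bad cells are rare.} A geodesic of $G$ between distinct corners
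$l_F^\ell\iota$ and $l_F^\ell\iota'$ has length at least $l_F^\ell$, and each of
its stretches of length $l_F^\ell$ meets a bounded number of tiles. Together
with the lower bound on $\beta$, this gives
\[
\rho\big((\iota,\tau),(\iota',\tau')\big)
\le C\rho_R\big((l_F^\ell\iota,\tau\beta),(l_F^\ell\iota',\tau'\beta)\big).
\]
By Theorem~\ref{thm-decoupling}, the set of bad cells is $(\delta,p)$-rare with
$\delta:=c_1\varepsilon/\sqrt C$.

Choose an integer $b\ge2$ with $b\ge(100b^2)^s$, and put $L_k:=(100b^2)^kL_0$,
where $L_0$ is so large that \eqref{eq-scales} holds. Let $p:=1/(eA)$ with $A$
from Lemma~\ref{lem-count}, and let $\cB_k$ be the set of $k$-bad cells. By that
lemma, the event
\[
H_n(v):=\{\rho(v,\cB_k)>15bL_k\text{ for all }k\ge n\}
\]
has probability at least $1-2e^{-b^n}\ge1-2e^{-cL_n^s}$.

\emph{Step 2: long paths contain safe cells.} Call a cell $z$ \emph{safe} if
$\rho(z,\cB_k)>14bL_k$ for all $k\ge0$. Safe cells are good. We show that on
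$H_n(v)$, every path $\pi$ from $v$ to distance $L_n$ contains a safe cell.

Put $z_k:=v$ for $k\ge n$. We choose $z_{n-1},\dots,z_0$ on $\pi$, in this
order, so that
\begin{equation}\label{eq-zk}
\rho(z_k,\cB_k)>15bL_k\quad\text{and}\quad\rho(z_k,z_{k+1})\le L_{k+1}/2 .
\end{equation}
Suppose that $z_{k+1}$ has been chosen. It is not $(k+1)$-bad, so
$\cB_k\cap D(z_{k+1},L_{k+1})$ is covered by fewer than $b$ balls of radius
$5L_k$. Hence the cells of $D(z_{k+1},L_{k+1}/2)$ within distance $15bL_k$ of
$\cB_k$ are covered by fewer than $b$ balls of radius $18bL_k$. On these cells
$\rho(z_{k+1},\cdot)$ takes at most $b(36bL_k+1)<L_{k+1}/2$ values. On $\pi$,
which has diameter at least $L_{k+1}$, it takes all the values
$0,1,\dots,L_{k+1}/2$. So some $z_k$ on $\pi$ satisfies \eqref{eq-zk}. Finally,
\eqref{eq-zk} gives $\rho(z_0,z_k)\le L_k$ for all $k$, so $z_0$ is safe.

Consequently, any set $F$ which meets every path from $\LL$ to a safe cell
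satisfies \eqref{eq-tail}: for $r\ge L_0$, take $n$ with $L_n\le r<L_{n+1}$.
Such a set is almost surely a Lipschitz cutset, because $\LL$ is countable and
escaping paths are unbounded. For carpets we may take the set of good cells, and
the proof is complete.

\emph{Step 3: minimality on the gasket.} We need two observations. First, for
$k\ge1$, every cell $y$ in a connected set of bad cells of diameter at least
$12bL_{k-1}$ is $k$-bad. Indeed, the set has cells at distances
$0,6L_{k-1},\dots,6(b-1)L_{k-1}$ from $y$, and by induction these are
$(k-1)$-bad.

Second, every cell has a neighbour whose height is larger by $1$. To see this,
write $\iota=\sum_j2^je_{a_j}$ with digits $a_j\in\{0,\dots,d\}$ which are
eventually $0$. The digits begin with a word $(d,\dots,d,a)$, where $a\ne d$ and
the run of $d$'s may be empty. Replacing this word by $(a,\dots,a,d)$ gives the
tile $\iota+e_d-e_a$, which shares a corner with the tile $\iota$. By iteration,
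every cell $z$ starts an \emph{upward ray} $z,z^{(1)},z^{(2)},\dots$ with
$h(z^{(j)})=h(z)+j$. Upward rays escape.

Let $M$ be the union of the connected components of bad cells which meet $\LL$.
Let $\overline M$ consist of $\LL$, $M$ and all neighbours of $M$. Then the
cells of $\overline M\setminus M$ are good. Let $U$ be the union of those
components of the complement of $\overline M$ which contain an upward ray, and
define
\[
F:=\{u\notin U:\ u\text{ is adjacent to a cell of }U\}.
\]
Then $F\subseteq\overline M\setminus M$, so all cells of $F$ are good. Each
$u\in F$ lies in $\LL$ or can be reached from $\LL$ through $M$, and from $u$
one can step into $U$ and escape within $U$. The resulting path meets $F$ only
in $u$. Hence no proper subset of $F$ is a Lipschitz cutset.

It remains to check that $F$ meets every path from $\LL$ to a safe cell $z$.
Suppose that $z^{(j)}\in\overline M$ for some $j\ge1$. Since $z^{(j)}\notin\LL$,
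it is within distance $1$ of some $y\in M$. We have $h(y)\ge j-1$, so the bad
component of $y$ has diameter at least $j-1$. Let $k\ge0$ be least with
$j\le12bL_k$. Then $y$ is $k$-bad, trivially if $k=0$ and by the first
observation otherwise. But $\rho(z,y)\le j+1\le14bL_k$, which is impossible as
$z$ is safe. Therefore $z^{(1)}\in U$, and so $z\in U\cup F$. A path from $\LL$
to $z$ starts outside $U$, and hence meets $F$. \qed

\section{Further work}\label{sec-further}

\paragraph{Other graphs.}
Self-similarity plays no role in the proof of Theorem~\ref{thm-survival}. The
proof applies to every infinite connected graph of bounded degree, with
uniformly elliptic conductances, which satisfies
\eqref{eq-vol}--\eqref{eq-lower}. It would be interesting to know whether
survival for small $\gamma$ holds under the assumption of bounded degree alone.

\paragraph{Local survival.}
It is conjectured in \cite[Section~10]{DGG26} that a surviving infection almost
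surely returns to the origin at arbitrarily large times. The path used in
Section~\ref{sec-survival} moves away from the origin, so our argument does not
settle this.

\end{document}
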